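\documentclass[12pt]{amsart}
\usepackage{lmodern,amsmath,amssymb,mathtools,microtype}
\usepackage[a4paper,margin=23mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hypothesis}[theorem]{External input}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\1}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\En}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}

\title[Sharp square function estimates for the cone]{Sharp square function estimates for the cone beyond the critical exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the optimal power of $R$ in the reverse square function estimate for the light cone in $\R^{n+1}$, $n\ge3$, for every $p>2n/(n-1)$, and prove the estimate with no $R^\eps$ or logarithmic loss. The power has three regimes, one of which does not occur for $n=2$. For $2<p\le2n/(n-1)$ we show that a logarithmic loss is unavoidable, even in weak $L^p$. The same holds for the paraboloid and the sphere, so Carbery's endpoint reverse Littlewood--Paley conjecture is false in dimensions $n\ge3$.
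\end{abstract}
\maketitle

\section{Introduction}
Fix $n\ge3$ and $C_0\ge2$. Given $R\ge2$ and a maximal $R^{-1/2}$-separated set $\{e_\theta\}\subset S^{n-1}$, consider the sectors
\[
 \theta=\bigl\{(\xi,\xi_0)\in\R^n\times\R:\ 1\le|\xi|\le2,\ \ \bigl|\xi/|\xi|-e_\theta\bigr|\le C_0R^{-1/2},\ \ \bigl|\xi_0-|\xi|\bigr|\le C_0R^{-1}\bigr\}.
\]
Let $A_p(R)$ be the least constant such that
\begin{equation}\label{target}
 \Bigl\|\sum_\theta f_\theta\Bigr\|_{L^p(\R^{n+1})}\le A_p(R)\Bigl\|\Bigl(\sum_\theta|f_\theta|^2\Bigr)^{1/2}\Bigr\|_{L^p(\R^{n+1})}
\end{equation}
for all Schwartz functions with $\supp\widehat f_\theta\subset\theta$. The critical exponent is $p_n=2n/(n-1)$. Put
\[
 \alpha(p)=\min\Bigl\{\frac{n-1}2-\frac np,\ \ \frac n4-\frac{n+1}{2p},\ \ \frac{n-1}4\Bigr\}.
\]
The minimum changes branch at $p=2(n-1)/(n-2)$ and at $p=2(n+1)$. We call these two exponents the \emph{corners}.

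\begin{theorem}[Sharp cone square function estimate]\label{main}
Let $n\ge3$ and $p_n<p\le\infty$. Then
\[
 A_p(R)\le C R^{\alpha(p)}.
\]
Conversely, $A_p(R)\ge cR^{\alpha(p)}$ if $p$ is not a corner, and $A_p(R)\ge cR^{\alpha(p)}(\log R)^{-1/p}$ at the corners. The constants depend only on $n,p,C_0$.
\end{theorem}

For the cone in $\R^4$ this gives
\[
 A_p(R)\asymp
 \begin{cases}
 R^{1-3/p},&3<p<4,\\
 R^{3/4-2/p},&4<p<8,\\
 R^{1/2},&8<p\le\infty.
 \end{cases}
\]
The function $\alpha$ is concave in $1/p$, so the theorem cannot be obtained by interpolating between its endpoints. The range $p>p_n$ is the largest in which the loss can be removed, apart from $p=2$.

\begin{theorem}[Failure of uniform bounds]\label{fail}
Let $n\ge3$, $2<p\le p_n$, and
\[
 \gamma(p)=\frac{(n-2)(p-2)^2}{2p\,[4-(2n-3)(p-2)]}>0,\qquad\text{so that}\quad\gamma(p_n)=\frac{n-2}{2n}.
\]
For all large $R$ there is a nonzero family as in \eqref{target} with
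\[
 \Bigl\|\sum_\theta f_\theta\Bigr\|_{L^{p,\infty}}\ge c(\log R)^{\gamma(p)}\Bigl\|\Bigl(\sum_\theta|f_\theta|^2\Bigr)^{1/2}\Bigr\|_{L^p},
\]
where an extra factor $(\log\log R)^{-1/p}$ is to be inserted on the right if $p=p_n$. The same is true in $\R^n$ for the $R^{-1/2}$-caps in the $R^{-1}$-neighbourhood of the truncated paraboloid or of the sphere.
\end{theorem}

The upper bound in Theorem~\ref{main} for $p<2(n+1)/(n-1)$ uses the recent theorems quoted in Section~\ref{preliminaries}. The other assertions use only classical tools. We do not determine the exact power of $\log R$ for $2<p\le p_n$ or at the two corners.

\subsection{History}
For $n=2$, Guth, Wang and Zhang \cite{GWZ} proved $A_4(R)\lesssim R^\eps$, and Cushman, Demeter and Wu \cite{CDW} obtained the sharp bound $(\log R)^{1/4}$. Gan \cite{Gan} found the optimal powers for $p>4$, up to $R^\eps$. In that dimension the middle branch of $\alpha$ is never active.

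Temur \cite{T1} deduced $A_3(R)\lesssim R^\eps$ in $\R^4$ from OpenAI's work on local smoothing in three dimensions. After OpenAI's proof of local smoothing in all dimensions \cite{OAI} (see \cite{Wang} for an exposition), he deduced $A_{p_n}(R)\lesssim(\log R)^{5/p_n}$ for all $n$, and polylogarithmic bounds for $2<p<p_n$ \cite{T2}. That paper also shows that $A_{p_n}(R)\gtrsim(\log R)^{1/p_n}$ and that $A_p(R)$ grows polynomially for $p>p_n$. To our knowledge the optimal powers above $p_n$ had not been determined for $n\ge3$, even up to $R^\eps$.

Carbery \cite{Ca} studied the conjecture that the sphere in $\R^n$ satisfies the $L^{p_n}$ estimate with a uniform constant, as it does for $n=2$ by the work of Fefferman and C\'ordoba. Theorem~\ref{fail} disproves this for $n\ge3$. In particular, one cannot take $\eps=0$ in the elliptic corollary of \cite{T1}.

\subsection{The tools used in the proof}
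We argue by duality. A test measure $g$ may be replaced by any function with the same Fourier transform on the sectors. In particular we may spread it along wave packets of any length $T$ between $\sqrt R$ and $R$. The first branch of $\alpha$ comes from $T=R$. The second comes from choosing $T$ separately for each part of $g$. In both cases the critical estimate is applied only at a small scale, where a power gain absorbs its loss.

This use of local estimates goes back to the $\eps$-removal arguments of Bourgain \cite{Bo} and Tao \cite{Tao}. The density decompositions and the summation argument in Lemma~\ref{duality} follow Heo, Nazarov and Seeger \cite{HNS}. In $\R^4$ the dispersive decay is just too weak to make distant parts of $g$ orthogonal. We instead remove, scale by scale, the packets that meet two distant points. This is in the spirit of Wolff's two-ends arguments \cite{Wolff}, and the removed packets are counted by a K\H{o}v\'ari--S\'os--Tur\'an argument, as in \cite{KW}. Theorem~\ref{fail} combines a Perron tree, written in binary digits as in \cite{Ke}, with a wave that focuses in one further direction.

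\section{The cone and its plank decompositions}\label{geometry}
Throughout, $d=n-1$, $r=\sqrt R$ and $\ip s=1+|s|$. The exponent $\eps>0$ is arbitrarily small and $M$ is arbitrarily large, and implicit constants may depend on both. A constant $C$ in an exponent depends only on $n$.

\subsection{Null coordinates}
For the upper bounds we split the sectors into boundedly many groups and rotate. We may then assume that every $e_\theta$ is within $1/10$ of the last coordinate vector. Put
\[
 \eta=(\xi_1,\dots,\xi_d),\qquad\kappa=\frac{\xi_n+\xi_0}{\sqrt2},\qquad\sigma=\frac{\xi_n-\xi_0}{\sqrt2},\qquad\omega=\sigma+\frac{|\eta|^2}{2\kappa}.
\]
There are $c/r$-separated points $v_\theta\in\R^d$ with $|v_\theta|\le1/2$ such that
\[
 \theta\subset\{1.2\le\kappa\le2.9,\ \ |\eta/\kappa-v_\theta|\le C_1/r,\ \ |\omega|\le C_1/R\}.
\]
The upper bounds use only this inclusion, so we may take $R$ to be a large power of two.

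The physical variable is $z=(x,y,t)=(\bx,t)$, dual to $(\eta,\kappa,\sigma)$. For $v\in\R^d$ and $D\ge1$ put
\[
 \xi_v=(v,1,-\tfrac12|v|^2),\qquad\nu_v=(v,-\tfrac12|v|^2,1),\qquad
 L_{v,D}z=\Bigl(\frac{x-tv}{\sqrt D},\ z\cdot\xi_v,\ \frac tD\Bigr).
\]
The null lines have directions $\nu_v$, and $\nu_v\cdot\xi_v=0$. We shall use the identities
\begin{align}
 z\cdot\xi_{v'}&=z\cdot\xi_v+(x-tv)\cdot(v'-v)-\tfrac12t|v'-v|^2,\label{shear}\\
 q(z)&:=|x|^2+2yt=|x-tv|^2+2t\,(z\cdot\xi_v).\label{mink}
\end{align}
By \eqref{shear},
\begin{equation}\label{nested}
 |L_{v',D'}z|\lesssim|L_{v,D}z|\qquad\text{if }D'\ge D\text{ and }|v-v'|\lesssim D^{-1/2}.
\end{equation}

\subsection{Caps, planks and multipliers}
Let $U(t)$ be the multiplier $e^{-it|\eta|^2/(2\kappa)}$ on $\R^n$. Fix a smooth $0\le\chi(\eta,\kappa)\le1$, supported in $\{1/2<\kappa<4,\ |\eta|<2\kappa\}$ and equal to one on $\{1\le\kappa\le3,\ |\eta|\le\kappa\}$. Fix a real $\psi\in C_c^\infty((-1,1)^d)$ with $\sum_{k\in\Z^d}\psi(\cdot-k)^2=1$. Fix also a real even Schwartz function $\varphi$ such that $\widehat\varphi=1$ on $[-C_1,C_1]$ and $\supp\widehat\varphi\subset[-2C_1,2C_1]$.

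A \emph{cap} $\tau$ at scale $D\in[1,R]$ is indexed by $v_\tau\in D^{-1/2}\Z^d$ with $|v_\tau|\lesssim1$. Let $\Psi_\tau$ be the spatial multiplier
\[
 \chi(\eta,\kappa)\,\psi\bigl(\sqrt D(\eta/\kappa-v_\tau)\bigr).
\]
The squares of these symbols sum to $\chi^2\le1$. Let $K_\tau$ be the kernel on $\R^{n+1}$ whose symbol is that of $\Psi_\tau$ times $\widehat\varphi(D\omega)$, and write $L_\tau=L_{v_\tau,D}$. The preimages under $L_\tau$ of the unit lattice cubes tile $\R^{n+1}$. We call them \emph{planks} parallel to $\tau$, write $P\parallel\tau$, and denote the centre of $P$ by $z_P$. The dilate $\ell P$ is taken about $z_P$.

For each $\theta$ choose a spatial multiplier $\Phi_\theta$ with symbol of the form $\chi_1(\kappa)\psi_1(r(\eta/\kappa-v_\theta))$, equal to one on $\theta$ and supported where $\chi=1$. Write $L_\theta=L_{v_\theta,R}$. For $1\le T\le R$ define
\[
 \Pi_\theta^T=\widehat\varphi(T\omega)\Phi_\theta,\qquad S_Th=\Bigl(\sum_\theta|\Pi_\theta^Th|^2\Bigr)^{1/2}.
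\]
The symbol of $\Pi^T_\theta$ equals one on $\theta$, whatever the value of $T$.

After the change of variables $L_\tau$, integration by parts gives
\[
 |K_\tau(z)|\lesssim D^{-(n+1)/2}\ip{L_\tau z}^{-M}.
\]
If $\tau'$ is a cap at a scale at most $D$, stationary phase shows that the kernel of $U(t)\Psi_\tau\Psi_{\tau'}$ at $\bx$ is
\begin{equation}\label{disp}
 O\Bigl((D+|t|)^{-d/2}\Bigl\langle\frac{D\,L_\tau z}{D+|t|}\Bigr\rangle^{-M}\Bigr).
\end{equation}
The same bound holds with $\Phi_\theta$ in place of $\Psi_\tau$ and $D=R$. Hence the kernels of $\Pi_\theta^T$ and $\Pi^T_\theta\Psi_\tau$ are
\[
 O\bigl(T^{-1}R^{-d/2}(1+|t|/T+|L_\theta z|)^{-M}\bigr).
\]
We record two consequences. First, each $\tau$ meets $O((R/D)^{d/2})$ sectors, so
\begin{equation}\label{Lone}
 \sum_\theta\|\Pi_\theta^R\Psi_\tau w\|_1\lesssim(R/D)^{d/2}\|w\|_1,\qquad\|S_R\delta_0\|_1\lesssim R^{d/2}.
\end{equation}
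Second, let $B$ be a symmetric convex set containing $\{|t|\le T,\ |L_\theta z|\le1\}$ for every $\theta$ that meets $\tau$. The integral of $(S_T\Psi_\tau\delta_0)^2$ against any fixed power of the gauge of $B$ is $O(1/T)$. By Cauchy--Schwarz,
\begin{equation}\label{tail}
 \|S_T\Psi_\tau\delta_0\|_{L^1(\R^{n+1}\setminus KB)}\lesssim\ip K^{-M}(|B|/T)^{1/2},\qquad K\ge0.
\end{equation}

Define the \emph{energy} of a spacetime function by
\[
 \En(h)=\sup_{\omega\in\R}\Bigl\|\int e^{-it\omega}U(-t)h(t)\,dt\Bigr\|_{L^2(\R^n)}^2\le\|h\|_{L^1_tL^2_\bx}^2.
\]
By Plancherel's theorem and the bounded overlap of the $\Phi_\theta$,
\begin{equation}\label{Ltwo}
 \|S_Th\|_2^2\lesssim\int|\widehat\varphi(T\omega)\widehat h|^2\lesssim T^{-1}\En(h).
\end{equation}

\subsection{Duality}
Finitely supported functions $g$ on $\Z^{n+1}$ are identified with the measures $\sum_ag(a)\delta_a$. A family $H=(H_\theta)$ \emph{represents} $g$ if $\widehat H_\theta=\widehat g$ on $\theta$ for every $\theta$. Write $|H|=(\sum|H_\theta|^2)^{1/2}$.

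\begin{lemma}\label{duality}
Let $J\subset(1,2)$ be an open interval and $V,B>0$. Suppose that whenever $X\subset\Z^{n+1}$ is finite and $|g|\le\1_X$, there is one family $H$ representing $g$ such that
\[
 \int|H|^s\lesssim_sVB^s|X|\qquad\text{for all }s\in J.
\]
Then $A_p(R)\lesssim V^{1/p'}B$ for $p'\in J$.
\end{lemma}
\begin{proof}
Let $s=p'$. Write a general $g$ as $\sum2^kg_k$, where $g_k$ is supported on $X_k=\{2^{k-1}<|g|\le2^k\}$. Let $H_k$ represent $g_k$ and put $F_k=|H_k|/B$.

Split each $F_k$ according to its dyadic size $2^j$. For fixed $j$, the sum $\sum_k2^{k+j}\1_{F_k\sim2^j}$ is comparable to its largest term. H\"older's inequality in $j$, with weights $2^{-\eps|j|}$, therefore gives
\[
 \Bigl(\sum_k2^kF_k\Bigr)^s\lesssim\sum_k2^{ks}(F_k^{s-\eps}+F_k^{s+\eps}).
\]
Thus $H=\sum2^kH_k$ represents $g$, and $\||H|\|_s\lesssim V^{1/s}B\|g\|_{\ell^s}$. For $f=\sum f_\theta$ we have
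\[
 \sum_af(a)\overline{g(a)}=\sum_\theta\int f_\theta\overline{H_\theta}.
\]
This bounds $\|f\|_{\ell^p(\Z^{n+1})}$ by $CV^{1/s}B$ times the $L^p$ norm of the square function. Apply this to all translates of $f$ and integrate over a unit cube.
\end{proof}

\section{Preliminaries and external results}\label{preliminaries}
We use four results. The first two are needed only with an $R^\eps$ loss.

\begin{hypothesis}[Critical square function estimate]\label{sf}
$A_{p_n}(R)\lesssim_\eps R^\eps$. The same holds for fixed enlargements of the sectors and on any fixed positive radial band.
\end{hypothesis}
This is \cite[Theorem 1]{T1} for $n=3$ and \cite[Theorem 1]{T2} in general. Both are deductions from statements in OpenAI's local smoothing manuscripts.

\begin{hypothesis}[Local smoothing {\cite[Theorem 1.2]{OAI}}]\label{ls}
If $\widehat u$ is supported in $\{N/2\le|\xi|\le2N\}$ with $N\ge2$, then
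\[
 \|e^{-it|\nabla|}u\|_{L^{p_n}(\R^n\times[1,2])}\lesssim_\eps N^\eps\|u\|_{p_n}.
\]
\end{hypothesis}
Rescaling and summing over dyadic time intervals gives, for data of frequency about one and $T\ge1$,
\begin{equation}\label{LS}
 \|e^{-it|\nabla|}u\|_{L^{p_n}(\R^n\times[-T,T])}\lesssim T^{1/p_n+\eps}\|u\|_{p_n}.
\end{equation}

\begin{hypothesis}[Di Plinio--Parissis {\cite[Theorem C]{DPP}}]\label{dpp}
The maximal operator over centred plates of dimensions $\delta\times1\times\dots\times1$ in $\R^n$, of all orientations, has norm $O(\log(2/\delta))$ on $L^2$. By interpolation with $L^\infty$, the same bound holds on $L^n$.
\end{hypothesis}

\begin{hypothesis}[Strichartz {\cite{St}}]\label{str}
If $\widehat F$ is supported within $O(1/r)$ of a fixed compact piece of the cone that avoids the vertex, then $\|F\|_p\lesssim r^{-1/2}\|F\|_2$ for $p\ge2(n+1)/(n-1)$.
\end{hypothesis}

\section{Conic averages and swept volume}\label{averaging}
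Let $\mathcal N_TF(z)$ be the supremum, over $|v|\lesssim1$, of the mean of $|F|$ on the unit neighbourhood of $\{z+s\nu_v:|s|\le T\}$. Let $\mathcal M_DF(z)$ be the corresponding supremum for the boxes $z+L_{v,D}^{-1}([-1,1]^{n+1})$. The next lemma is standard; compare the conic averaging proposition of \cite{T1}.

\begin{lemma}\label{maximal}
On $L^n(\R^{n+1})$, the operators $\mathcal N_T$ and $\mathcal M_D$ have norms $O(T^\eps)$ and $O(D^\eps)$ respectively.
\end{lemma}
\begin{proof}
For $\mathcal N_T$ we use the original coordinates and dilate by $T$. For each $x_j\in T\Z^n$ choose a unit vector $e_j$, and put
\[
 \mathcal T_j=\{|t|\le CT^2,\ |x-x_j-te_j|\le CT\}.
\]
Let $u_j(x)=e^{ie_j\cdot x}b((x-x_j)/T)$, where $\widehat b\ge0$ is a bump on a small ball. Then $|e^{-it|\nabla|}u_j|\gtrsim1$ on $\mathcal T_j$. Since $p_n/2=n'$, Khintchine's inequality and \eqref{LS} give, for $c_j\ge0$,
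\[
 \Bigl\|\sum c_j\1_{\mathcal T_j}\Bigr\|_{n'}\lesssim T^{(n+2)/n'+\eps}\|c\|_{\ell^{n'}}.
\]
By duality, $T^{n+2}$ times the sum of the $n$th powers of the means of $|F|$ on the $\mathcal T_j$ is at most $CT^{\eps}\int_{|t|\le CT^2}|F|^n$. This bounds the maximal function on the slice $t=0$. Translating in time and integrating proves the bound for $\mathcal N_T$.

A box is swept out by parallel unit tubes centred on a spatial plate. So $\mathcal M_D$ is dominated by $\mathcal N_{CD}$ followed by a plate maximal operator at fixed time, and External input~\ref{dpp} applies.
\end{proof}

By dilation, the bound for $\mathcal M_D$ also holds for dilated boxes and for rapidly decreasing weights. In particular, if a set $E$ covers a fixed proportion of $\ell P$ for each plank $P$ in a family, then for $K\ge1$
\begin{equation}\label{enlarge}
 \Bigl|\bigcup K\ell P\Bigr|\lesssim K^CD^\eps|E|.
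\end{equation}

\begin{lemma}\label{analysis}
For planks $P\parallel\tau$ at scale $D$, put $b_P=\sup_P|K_\tau*g|$. Then
\[
 \Bigl\|\Bigl(\sum_Pb_P^2\1_P\Bigr)^{1/2}\Bigr\|_{p_n'}\lesssim D^\eps\|g\|_{\ell^{p_n'}},\qquad
 \|S_Rg\|_{p_n'}\lesssim R^\eps\|g\|_{\ell^{p_n'}}.
\]
\end{lemma}
\begin{proof}
Test against finitely many $H_P\ge0$, supported in $P$, with $\|(\sum H_P^2)^{1/2}\|_{p_n}\le1$. Let $c_P$ be the mean of $H_P$ on $P$, and let $b_P$ be attained at $z_P'\in\overline P$. For suitable unimodular $\epsilon_P$,
\[
 \sum_Pb_P\int H_P=\sum_ag(a)\overline{F(a)},\qquad F=\sum_\tau F_\tau,\quad F_\tau=\sum_{P\parallel\tau}\epsilon_Pc_P|P|\,\overline{K_\tau(z'_P-\cdot)}.
\]
We have $|F_\tau|^2\lesssim\sum_{P\parallel\tau}c_P^2\ip{L_\tau(\cdot-z_P)}^{-M}$. Hence, for $w\ge0$,
\[
 \int\sum_\tau|F_\tau|^2w\lesssim\int\sum_PH_P^2\,\widetilde{\mathcal M}_Dw\lesssim D^\eps\|w\|_n,
\]
where $\widetilde{\mathcal M}_D$ is the weighted version of $\mathcal M_D$. External input~\ref{sf} now gives $\|F\|_{p_n}\lesssim D^\eps$. Since $\widehat F$ is supported in a fixed ball, $\|F\|_{\ell^{p_n}(\Z^{n+1})}\lesssim D^\eps$ as well. This proves the first inequality. The second has the same proof, with $\Pi^R_\theta$ in place of $K_\tau$.
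\end{proof}

\begin{lemma}[Swept volume]\label{swept}
Let $\cP$ be a family of planks at scale $D$, with $|z_P|\lesssim D^{3/2}$, each at least half covered by a set $\Omega$. Let $1\le K\lesssim\sqrt D$ and $\ell\ge1$. Then
\begin{equation}\label{dilates}
 \Bigl|\bigcup_{P\in\cP}K\ell P\Bigr|\lesssim K^CD^\eps\ell^{n+1}|\Omega|.
\end{equation}
Moreover, let $\mathcal Z$ be the set of $(v,s)\in\R^d\times\R$ such that $|v-v_\tau|\le KD^{-1/2}$ and $|s-z_P\cdot\xi_v|\le K$ for some $P\in\cP$, $P\parallel\tau$. Then
\begin{equation}\label{shadow}
 |\mathcal Z|\lesssim K^CD^{\eps-n}|\Omega|.
\end{equation}
\end{lemma}
\begin{proof}
For $T\ge D$, let $\Sigma_T$ be the union of the null segments of length $CT$ that meet $CKP$ and have $|v-v_\tau|\le CKD^{-1/2}$, for some $P\in\cP$, $P\parallel\tau$. The unit tube about such a line stays in $C'K^2P$ for a length $\gtrsim D$. So $\mathcal N_{C'T}$, applied to the indicator of $\bigcup C'K^2P$, is $\gtrsim D/T$ on $\Sigma_T$. By \eqref{enlarge} and Lemma~\ref{maximal},
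\begin{equation}\label{sheets}
 |\Sigma_T|\lesssim K^CT^\eps(T/D)^n|\Omega|.
\end{equation}

Suppose first that $\ell\le D^2$, and take $T=\ell D$. Consider $z\in\ell P$ with $t-t_P\ge T/4$. The null line from $z_P$ with $v=(x-x_P)/(t-t_P)$ has $|v-v_\tau|\lesssim D^{-1/2}$. By \eqref{shear} it passes through a point $(x,y',t)$ with $|y-y'|\lesssim\ell$. Its translates by at most $1/2$ in the $y$ variable also lie in $\Sigma_T$. Therefore a set of measure $O(\ell|\Sigma_T|)$ covers a quarter of every $\ell P$. Now \eqref{sheets} and \eqref{enlarge} give \eqref{dilates}.

If $\ell>D^2$, the bound on $|z_P|$ shows that $K\ell P$ lies in the dilate of $CKD^2P$ about the origin by the factor $\ell/D^2$. This reduces \eqref{dilates} to the case $\ell=D^2$.

For \eqref{shadow} take $T=CD^3$. Given $(v,s)\in\mathcal Z$ and $T\le t\le2T$, put $z=(tv,\,s-t|v|^2/2,\,t)$ and
\[
 v'=\frac{tv-x_P}{t-t_P}=v+O(D^{-3/2}).
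\]
Then $z\cdot\xi_{v'}=s-t|v-v'|^2/2=s+O(1)$ and $z_P\cdot\xi_{v'}=z_P\cdot\xi_v+O(1)$. So the line through $z$ with direction $\nu_{v'}$ contains a point $(x_P,y_P+O(K),t_P)$, and hence $z\in\Sigma_T$. The map $(v,s,t)\mapsto z$ is injective with Jacobian $t^d$. Thus $T^n|\mathcal Z|\lesssim|\Sigma_T|$, and \eqref{sheets} completes the proof.
\end{proof}

\section{Packets and their concentration}\label{packets}
A \emph{packet sum} for $g$ at scale $D$ is a function of the form
\[
 h=\sum_\tau\Psi_\tau\bigl(\1_{E_\tau}\,K_\tau*g\bigr),\qquad E_\tau\subset\R^{n+1}\text{ measurable}.
\]
If every $E_\tau$ is the whole space, then $\widehat h=\chi^2\widehat\varphi(D\omega)\widehat g$, which equals $\widehat g$ on every sector. If $|g|\le1$ and $g$ is supported on $N$ points, then
\begin{equation}\label{mass}
 \sum_\tau\|K_\tau*g\|_1\lesssim D^{d/2}N.
\end{equation}

\begin{proposition}[Decomposition by energy level]\label{decomp}
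Let $1\le D\le R$ and $\Lambda\ge1$. Let $|g|\le1$ be supported on $N\ge1$ lattice points in a cube $Q$ of side $D$. There are finitely many packet sums $h_\mu$, $\mu\in\{\Lambda,2\Lambda,4\Lambda,\dots\}$, whose sets $E_\tau$ partition $\R^{n+1}$ for each $\tau$, with the following properties.
\begin{enumerate}
\item[(a)] $\|h_\mu\|_{L^1_tL^2_\bx}^2\lesssim D^\eps\mu N$.
\item[(b)] If $\mu>\Lambda$ and $D^4\le R$, then $\|S_Rh_\mu\|_1\lesssim D^\eps\mu^{-d/2}R^{d/2}N$.
\item[(c)] If $\mu>\Lambda$ and $T=\sqrt{RD}$, there is a set $E$ with
\[
 |E|\lesssim D^{\eps-1}\mu^{-n}T^{n+1}N,\qquad\|S_Th_\mu\|_{L^1(E^c)}\lesssim D^{-1/2}\mu^{-d/2}T^{n/2}N.
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Place the origin in $Q$. Put
\[
 G=\Bigl(\sum_Pb_P^2\1_P\Bigr)^{1/2},\qquad s_\mu=(\mu/D)^{(n+1)/2},\qquad\Omega_\mu=\{G>s_\mu\}.
\]
Since $p_n'=2n/(n+1)$, Lemma~\ref{analysis} gives
\begin{equation}\label{levels}
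 |\Omega_\mu|\lesssim D^\eps(D/\mu)^nN,\qquad\int_{G\le s_\mu}G^2\lesssim D^\eps(\mu/D)N.
\end{equation}
Assign each plank to the family $\cP_\mu$, where $\mu\in\{\Lambda,2\Lambda,\dots\}$ is least with $|P\cap\Omega_\mu|\le|P|/2$. Define $h_\mu$ by taking $E_\tau$ to be the union of the planks of $\cP_\mu$ parallel to $\tau$.

If $\mu>\Lambda$, each $P\in\cP_\mu$ is half covered by $\Omega_{\mu/2}$. We have $G(z)\lesssim D^C\ip{z/D}^{-M}$. It follows that $\mu\lesssim D^C$ and $|z_P|\lesssim D^{3/2}$ for such planks, so Lemma~\ref{swept} applies to $\cP_\mu$.

By \eqref{levels},
\[
 \sum_{P\in\cP_\mu}b_P^2|P|\le2\int_{G\le s_\mu}G^2\lesssim D^\eps(\mu/D)N.
\]
Also $\|h_\mu(t)\|_2^2\le\sum_\tau\|\1_{E_\tau}(K_\tau*g)(t)\|_2^2$. Cauchy--Schwarz on $|t|\le D^{1+\eps}$, and rapid decay for larger $|t|$, prove (a).

For (b), take $K=D^\eps$. Let $E_\theta$ be the union of the boxes $\{|L_\theta(z-z_P)|\le K\}$ over those $P\in\cP_\mu$ whose cap meets $\theta$. The kernel bounds and \eqref{mass} give
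\[
 \sum_\theta\|\Pi^R_\theta h_\mu\|_{L^1(E_\theta^c)}\lesssim K^{-M}R^{d/2}N,
\]
which is acceptable because $\mu\lesssim D^C$.

Since $|z_P|\lesssim r$, we have
\[
 E_\theta\subset\{|t|\lesssim KR,\ |x-tv_\theta|\lesssim Kr,\ z\cdot\xi_{v_\theta}\in Y_\theta\},
\]
where $Y_\theta$ is the $K$-neighbourhood of the numbers $z_P\cdot\xi_{v_\theta}$. For the same reason, the disjoint sets $B(v_\theta,c/r)\times Y_\theta$ lie in the set $\mathcal Z$ of Lemma~\ref{swept}, with $CK$ in place of $K$. Hence
\[
 \sum_\theta|E_\theta|\lesssim K^CR^n|\mathcal Z|\lesssim D^{C\eps}R^n\mu^{-n}N.
\]
By (a) and \eqref{Ltwo}, $\|S_Rh_\mu\|_2^2\lesssim D^\eps\mu N/R$. Cauchy--Schwarz on the sets $E_\theta$ gives (b).

For (c), put $\ell=T/D=r/\sqrt D$. If $\theta$ meets $\tau$, then \eqref{shear} shows that $|L_\tau z|\lesssim\ell$ on $\{|t|\le T,\ |L_\theta z|\le1\}$. Take $E=\bigcup_{P\in\cP_\mu}CK\ell P$. Its measure has the stated bound by \eqref{dilates} and \eqref{levels}. By \eqref{tail} and \eqref{mass}, the $L^1$ norm off $E$ is $O(K^{-M}D^{d/2}T^{n/2}N)$. This suffices, again because $\mu\lesssim D^C$.
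\end{proof}

\section{Representation by long packets}\label{long}
In this section we prove
\begin{equation}\label{first}
 A_p(R)\lesssim R^{(n-1)/2-n/p},\qquad p_n<p<\infty.
\end{equation}

\subsection{Planks with two ends}
Fix a small $\delta=\delta(n)>0$. Given a finite set $X\subset\Z^{n+1}$, call a cap $\tau$ at scale $D$ \emph{bad} for $a\in X$ if some $b\in X$ satisfies
\[
 |a-b|\ge D^{1-4\delta},\qquad|L_\tau(a-b)|\le2D^\delta.
\]
We call $b$ a \emph{witness} for $\tau$.

\begin{lemma}\label{count}
Suppose that every ball of radius $D$ contains $O(D^{1+\delta})$ points of $X$. Then the number of bad pairs $(a,\tau)$ is $O(D^{d/2-\delta}|X|)$.
\end{lemma}
\begin{proof}
We may assume that $D$ is large. Call $a$ \emph{rich} if it has at least $D^{d/2-\delta}$ bad caps. It suffices to show that there are $O(D^{-\delta}|X|)$ rich points.

The set of $|v|\lesssim1$ for which $\nu_v$ lies within $h$ of a given hyperplane through the origin has measure $O(h^{1/2})$. Indeed, it is a sublevel set of a quadratic polynomial with a coefficient of size about one. Take $h=cD^{-2\delta}$ and choose caps one after another. We find that a rich point has $\gtrsim D^{(n+1)(d/2-\delta)}$ ordered $(n+1)$-tuples of bad caps with $|\det(\nu_{v_{\tau_i}})|\gtrsim h^n$.

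A witness for $\tau$ satisfies $b-a=s\nu_{v_\tau}+O(D^{1/2+\delta})$ with $D^{1-4\delta}\lesssim|s|\lesssim D^{1+\delta}$. So it is a witness for $O(D^{C\delta})$ caps. By \eqref{mink} it also satisfies $|q(b-a)|\lesssim D^{1+2\delta}$. Thus a rich point $a$ has $\gtrsim D^{(n+1)d/2-C\delta}$ tuples $(b_0,\dots,b_n)$ of points of $X$ such that
\begin{equation}\label{tuple}
 |q(b_i-z)|\lesssim D^{1+2\delta}\quad(0\le i\le n),\qquad|\det(b_i-z)|\gtrsim D^{n+1-C\delta}
\end{equation}
for all $z$ in the unit cube centred at $a$.

Now fix a tuple. The map $z\mapsto(q(b_i-z))_i$ has Jacobian $2^{n+1}|\det(b_i-z)|$. By B\'ezout's theorem it is at most $2^{n+1}$-to-one where the Jacobian is nonzero. So the set of $z$ satisfying \eqref{tuple} has measure $O(D^{C\delta})$.

Let $Q$ be a cube of side $D$, and let $Y_Q$ be the set of points of $X$ within $CD^{1+\delta}$ of $Q$. Then $|Y_Q|\lesssim D^{1+C\delta}$. By double counting, the number of rich points in $Q$ is
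\[
 \lesssim|Y_Q|^{n+1}D^{-(n+1)d/2+C\delta}\lesssim|Y_Q|\,D^{n-(n^2-1)/2+C\delta}\le|Y_Q|\,D^{-1+C\delta},
\]
because $n\ge3$. Summing over a tiling by such cubes gives $O(D^{-1+C\delta}|X|)$ rich points. This is enough for small $\delta$.
\end{proof}

\subsection{The level set estimate}
\begin{proposition}\label{weak}
If $|g|\le\1_X$, $N=|X|$ and $\lambda\ge1$, then
\[
 \bigl|\{S_Rg>\lambda R^{-(n+1)/2}\}\bigr|\lesssim_\eps\lambda^{\eps-p_n'}R^nN.
\]
\end{proposition}

For $\lambda\le1$, \eqref{Lone} bounds the same measure by $C\lambda^{-1}R^nN$. Hence the proposition gives
\[
 \int(S_Rg)^s\lesssim R^nR^{-(n+1)s/2}N,\qquad1<s<p_n'.
\]
Lemma~\ref{duality} then yields \eqref{first}.

\begin{proof}
By \eqref{Lone} we may assume that $\lambda$ is large. Let $u=\lambda^{n+3}$, and let $\rho$ be a power of two with $u^{1/\delta}\le\rho<2u^{1/\delta}$. If $\rho^4>R$, then $R\lesssim\lambda^C$ and the claim follows from Lemma~\ref{analysis}. So assume $\rho^4\le R$.

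Call $h$ \emph{negligible} if $\|S_Rh\|_1\lesssim\lambda^{-1}R^{d/2}N$. Such a term contributes $O(\lambda^{-2}R^nN)$ to the measure being estimated.

\smallskip\noindent\emph{Step 1: dense cubes.}
Consider the maximal dyadic cubes $Q$ of side $\Delta\in[1,R]$ with $|X\cap Q|>u\Delta$. Their side lengths sum to at most $N/u$. If $a\in Q$ and $|L_\theta(z-a)|\le\lambda$ for some $\theta$, then \eqref{mink} gives
\[
 |z-z_Q|\lesssim\lambda R,\qquad|q(z-z_Q)|\lesssim\lambda^2R\Delta,
\]
where $z_Q$ is the centre of $Q$. These points $z$ form a set of measure $O(\lambda^{n+1}R^n\Delta)$. The union of these sets has measure $O(\lambda^{-2}R^nN)$. Outside it, the points of $X$ in the dense cubes contribute $O(\lambda^{-1}R^{d/2}N)$ to the $L^1$ norm of $S_Rg$.

We may therefore delete those points. Every ball of radius $D\in[\rho,R]$ now contains $O(uD)=O(D^{1+\delta})$ points of $X$.

\smallskip\noindent\emph{Step 2: clusters.}
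Choose powers of two $\rho=D_0<D_1<\dots<D_J=R$ with
\[
 D_{k-1}^{1+\delta}\le D_k\le D_{k-1}^{1+3\delta}.
\]
Translate the dyadic grid by a random vector in $[0,R)^{n+1}$. For some translate, only $O(\rho^{-\delta}N)$ points of $X$ lie within $D_k^{1-\delta}$ of the boundary of a grid cube of side $D_k$, for some $k<J$. These points are negligible by \eqref{Lone}, and we delete them.

The \emph{clusters} of level $0$ are the grid cubes of side $\rho$. The clusters of level $k\ge1$ are the slabs $\R^n\times I$, where $I$ is a grid interval of length $D_k$ with left endpoint $t_I$. Points of $X$ in different clusters of level $k-1$ are at distance at least $D_{k-1}^{1-\delta}\ge D_k^{1-4\delta}$.

\smallskip\noindent\emph{Step 3: the smallest scale.}
In each cluster $Q$ of level $0$, apply Proposition~\ref{decomp} with $D=\rho$ and $\Lambda=\lambda^{2/(n+1)}$. The resulting pieces sum to a function whose image under $\Pi_\theta^R$ is $\Pi^R_\theta(\1_Qg)$. By (b), the pieces with $\mu>\Lambda$ contribute in total
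\[
 O\bigl(\rho^\eps\lambda^{-1}\Lambda^{-d/2}R^nN\bigr)=O\bigl(\lambda^{C\eps-p_n'}R^nN\bigr)
\]
to the measure.

Let $h_Q$ be the piece $h_\Lambda$, restricted to times within $D_1$ of the centre of $Q$. The discarded tails are negligible, by \eqref{Lone} and the decay of $K_\tau$. By (a),
\begin{equation}\label{start}
 \sum_Q\En(h_Q)\lesssim\rho^\eps\Lambda N.
\end{equation}

\smallskip\noindent\emph{Step 4: removing planks with two ends.}
Suppose that $h_\cC$ has been defined for the clusters of level $k-1$. Let $\cC\subset\R^n\times I$, where $|I|=D_k$. For a cap $\tau$ at scale $D_k$, put
\[
 F_{\cC,\tau}=\bigl\{\bx:\ |L_\tau((\bx,t_I)-a)|\le D_k^\delta\text{ for some }a\in X\cap\cC\text{ for which $\tau$ is not bad}\bigr\}.
\]
For fixed $I$ and $\tau$, these sets are disjoint. Indeed, a common point would produce a witness, by the separation in Step 2. Define
\[
 (\mathcal G_\cC h)(t)=\sum_\tau U(t-t_I)\Psi_\tau\1_{F_{\cC,\tau}}\Psi_\tau U(t_I-t)h(t).
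\]
Define $\mathcal B_\cC$ in the same way, using the complements of the $F_{\cC,\tau}$. Then $\mathcal G_\cC+\mathcal B_\cC$ is the multiplier $\chi^2$, so $\Pi_\theta^R(\mathcal G_\cC+\mathcal B_\cC)=\Pi^R_\theta$. We attach to the slab $\R^n\times I$ the function
\[
 h_I=\sum_{\cC\subset\R^n\times I}\mathcal G_\cC h_\cC.
\]
It is supported in the time interval $3I$.

For arbitrary $u_\cC\in L^2(\R^n)$, disjointness and $\chi^2\le1$ give
\[
 \Bigl\|\sum_\tau\Psi_\tau\sum_\cC\1_{F_{\cC,\tau}}\Psi_\tau u_\cC\Bigr\|_2^2\le\sum_\tau\sum_\cC\|\Psi_\tau u_\cC\|_2^2\le\sum_\cC\|u_\cC\|_2^2.
\]
Apply this for each $\omega$ with $u_\cC=\int e^{-it\omega}U(t_I-t)h_\cC(t)\,dt$. We obtain
\begin{equation}\label{contract}
 \En(h_I)\le\sum_{\cC\subset\R^n\times I}\En(h_\cC).
\end{equation}
The constant here is exactly one, so nothing is lost over the $J$ steps.

\smallskip\noindent\emph{Step 5: the removed terms.}
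Once all the cutoff sets are fixed, the construction is linear in $g$. So $h_\cC=\sum_{a\in X\cap\cC}g(a)h_a^{(k-1)}$, where $h_a^{(k-1)}$ is obtained by applying the same operators to $\delta_a$. For $\tau$ at scale $D_k$ put
\[
 w^{(k)}_{a,\tau}(t)=\Psi_\tau U(t_I-t)h_a^{(k-1)}(t).
\]
We claim that
\begin{equation}\label{moment}
 \iint|w^{(k)}_{a,\tau}(\bx,t)|\,\ip{L_\tau((\bx,t_I)-a)}\,d\bx\,dt\le C^k.
\end{equation}
For $k\ge2$, let $I'$ be the interval of the preceding level. Then
\[
 w^{(k)}_{a,\tau}=\sum_{\tau'}U(t_I-t_{I'})\Psi_\tau\Psi_{\tau'}\bigl(\1_{F_{\cC',\tau'}}w^{(k-1)}_{a,\tau'}\bigr),
\]
where $\cC'$ is the cluster of level $k-2$ containing $a$. Only $O(1)$ caps $\tau'$ at scale $D_{k-1}$ contribute. By \eqref{disp}, for $|s|\lesssim D_k$ the kernel of $U(s)\Psi_\tau\Psi_{\tau'}$ has bounded integral against $\ip{L_\tau(\bx,s)}$. This weight is submultiplicative, so \eqref{nested} gives the induction step. The case $k=1$ is the same, starting from the bounded first moment of $K_{\tau'}$.

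If $\tau$ is not bad for $a$, then \eqref{moment} bounds the integral of $|w^{(k)}_{a,\tau}|$ over $\bx\notin F_{\cC,\tau}$ by $C^kD_k^{-\delta}$. If $\tau$ is bad, we use the bound $C^k$.

The $L^1$ operator norm of $U(s)\Phi_\theta\Psi_\tau$ is $O(\ip{s/R}^C)$. Consequently $w\mapsto\Pi^R_\theta[U(t-t_I)\Psi_\tau w(t)]$ is bounded on $L^1$ for functions supported in the time interval $3I$. Each $\tau$ meets $O((R/D_k)^{d/2})$ sectors. Lemma~\ref{count} therefore gives
\[
 \sum_\cC\|S_R\mathcal B_\cC h_\cC\|_1\lesssim(R/D_k)^{d/2}\,C^kD_k^{d/2-\delta}N=C^kD_k^{-\delta}R^{d/2}N.
\]
Since $D_k\ge\rho^{(1+\delta)^k}$, the sum over $k$ is $O(\rho^{-\delta}R^{d/2}N)$. So the removed terms are negligible.

\smallskip\noindent\emph{Step 6: the remaining term.}
It remains to treat $h=\sum_{|I|=R}h_I$. By Plancherel's theorem,
\[
 \|S_Rh\|_2^2\lesssim\int\Bigl\|\sum_IR^{-1}\int\varphi\Bigl(\frac{t-t'}R\Bigr)U(-t')h_I(t')\,dt'\Bigr\|_2^2\,dt.
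\]
Multiply $\varphi((t-t')/R)$ by a smooth cutoff in $t'$ that equals one on $3I$. The product is a superposition of exponentials $e^{-it'\omega}$ of total mass $O(\ip{(t-t_I)/R}^{-2})$. Hence, by \eqref{contract} and \eqref{start},
\[
 \|S_Rh\|_2^2\lesssim R^{-1}\sum_I\En(h_I)\lesssim\rho^\eps\Lambda N/R.
\]
This term contributes $O(\rho^\eps\Lambda\lambda^{-2}R^nN)=O(\lambda^{C\eps-p_n'}R^nN)$ to the measure.
\end{proof}

\section{Representation by packets of variable length}\label{short}
We next prove
\begin{equation}\label{second}
 A_p(R)\lesssim R^{n/4-(n+1)/(2p)}
\end{equation}
for $p\ge2(n+1)/(n-1)$ when $n\ge3$, and for all $p>p_n$ when $n\ge4$.

\subsection{The Strichartz range}
Tile $\R^{n+1}$ by cubes $Q$ of side $r$. Choose translates $\phi_Q$ of a fixed Schwartz function dilated by $r$, with $|\phi_Q|\ge1$ on $Q$ and Fourier support in $B(0,1/r)$. The functions $\phi_Qf_\theta$ have boundedly overlapping Fourier supports. Write $S=(\sum|f_\theta|^2)^{1/2}$. External input~\ref{str} and H\"older's inequality give
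\[
 \|f\|_{L^p(Q)}\lesssim r^{-1/2}\|\phi_QS\|_2\lesssim r^{n/2-(n+1)/p}\bigl\||\phi_Q|^{1/2}S\bigr\|_p.
\]
Summing in $\ell^p$ proves \eqref{second} for $p\ge2(n+1)/(n-1)$.

\subsection{Distant cubes}
\begin{lemma}\label{gram}
Let $D\le T\le R$, and let $|g|\le\1_Y$. For disjoint cubes $Q$ of side $D$, let $h_Q$ be a packet sum for $\1_Qg$ at scale $D$. Then
\[
 T\Bigl\|S_T\sum_Qh_Q\Bigr\|_2^2\lesssim D^{C\eps}\sum_Q\En(h_Q)+\sum_{\substack{a,b\in Y\\|a-b|\ge D^{1+\eps}}}|a-b|^{-d/2}\Bigl\langle\frac{a-b}R\Bigr\rangle^{-M}.
\]
\end{lemma}
\begin{proof}
Expand the middle expression in \eqref{Ltwo} over pairs of cubes. The pairs at distance at most $D^{1+\eps}$ give the first term, by Cauchy--Schwarz.

In the other pairs only neighbouring caps $\tau,\tau'$ interact. They do so through the kernel of $|\widehat\varphi(T\omega)|^2\Psi_\tau\Psi_{\tau'}$. By \eqref{disp}, this kernel is dominated by
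\[
 B_\tau(z)=T^{-1}\ip{t/T}^{-M}(D+|t|)^{-d/2}\Bigl\langle\frac{D\,L_\tau z}{D+|t|}\Bigr\rangle^{-M}.
\]
We have $B_\tau(z+w)\lesssim B_\tau(z)\ip{L_\tau w}^{M'}$ for some $M'$. Also $|K_\tau*(\1_Qg)|\le\sum_{a\in Y\cap Q}|K_\tau(\cdot-a)|$. So these pairs contribute $O(\sum_{a,b}\sum_\tau B_\tau(a-b))$.

Let $|z|\ge D$. If $|t|\ge c|z|$, the last factor of $B_\tau(z)$ has bounded sum over $\tau$. If $|t|<c|z|$, then $|L_\tau z|\gtrsim|z|/\sqrt D$, so that factor is
\[
 O\bigl(D^{-M/2}((D+|t|)/|z|)^M\bigr).
\]
In both cases $\sum_\tau B_\tau(z)\lesssim T^{-1}|z|^{-d/2}\ip{z/T}^{d/2-M}$, which proves the lemma.
\end{proof}

\subsection{The remaining range}
Let $n\ge4$ and $p_n<p<2(n+1)/(n-1)$. Put $\beta=(p/2)'$, so that
\[
 \frac{d+2}2<\beta<d+1,\qquad\frac{2\beta}{p'}=\beta+1.
\]
By H\"older's inequality,
\begin{equation}\label{holder}
 \|F\|_2^2\lesssim A\ \text{ and }\ \|F\|_1^2\lesssim AV\qquad\Longrightarrow\qquad\|F\|_{p'}^{2\beta}\lesssim A^\beta V.
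\end{equation}
Let $|g|\le\1_X$ and $N=|X|$. We construct one family $H$ representing $g$ such that
\begin{equation}\label{goal}
 \||H|\|_{p'}^{2\beta}\lesssim r^{d+2-\beta}N^{\beta+1}
\end{equation}
for all exponents near $p$. This is the hypothesis of Lemma~\ref{duality} with $V=r^{n+1}$ and $B=r^{-(n+2)/2}$, so it gives \eqref{second}.

Put $\varkappa=(d-2)/(2d)>0$, and let $\delta>0$ now be small in terms of $n$ and $p$. Consider the maximal dyadic cubes $Q$ of side $D\in[1,R]$ with
\[
 |X\cap Q|\ge D^{d/2+\varkappa}.
\]
They cover $X$. We attach two more dyadic numbers $\Lambda$ and $\Delta$ to each of them.

If $D<R$, maximize $|X\cap Q'|\,\ell(Q')^{\delta-d/2}$ over the dyadic cubes $Q'\supset Q$ with side $\ell(Q')\le R$. Let $\Delta$ be the side of a maximizer, and let $\Lambda$ be the largest power of two not exceeding the maximum. If $D=R$, put $\Delta=R$ and let $\Lambda$ be the largest power of two not exceeding $R^\varkappa$. The maximality of $Q$ gives, in both cases,
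\begin{equation}\label{params}
 D\le\Delta,\qquad D^\varkappa\lesssim\Lambda\lesssim\Delta^{\varkappa+\delta}.
\end{equation}
The cubes with given $(D,\Lambda,\Delta)$ are covered by at most $N\Lambda^{-1}\Delta^{\delta-d/2}$ dyadic cubes of side $\Delta$.

Let $Y$ be the set of points of $X$ in the cubes with given $(D,\Lambda)$. If $D<R$, then $Y$ has $O(\Lambda s^{d/2-\delta})$ points in every ball of radius $s\in[D,R]$. So the last sum in Lemma~\ref{gram} is $O(\Lambda N)$. If $D=R$, that sum is $O(N)$ by rapid decay.

Apply Proposition~\ref{decomp} in each cube $Q$, with its own $D$ and $\Lambda$, to obtain pieces $h_{Q,\mu}$. Let $h$ be a sum of pieces with the same $D$, $\Lambda$ and $\mu$. Lemma~\ref{gram} and part (a) give
\begin{equation}\label{Abound}
 \|S_Th\|_2^2\lesssim D^{C\eps}\mu N/T,\qquad D\le T\le R.
\end{equation}
We form two kinds of such sums and give each its own length $T$. The family $H$ is the total of the families $(\Pi^T_\theta h)_\theta$. It represents $g$.

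\smallskip\noindent\emph{High levels.}
For each $(D,\Lambda,\mu)$ with $\mu>\Lambda$, let $h$ be the sum of the corresponding $h_{Q,\mu}$, and take $T=r\sqrt D$. By \eqref{Abound} and part (c), \eqref{holder} applies to $S_Th$ with
\[
 A=D^{C\eps}\mu N/T,\qquad V=D^{\eps-1}\mu^{-n}T^{n+1}N.
\]
Therefore
\[
 \|S_Th\|_{p'}^{2\beta}\lesssim r^{d+2-\beta}N^{\beta+1}\,D^{(d-\beta)/2+C\eps}\mu^{\beta-d-1}.
\]
By \eqref{params}, $D\lesssim\mu^{1/\varkappa}$. If $\beta\ge d$, the last two factors are $O(\mu^{\beta-d-1+C\eps})$. If $\beta<d$, they are $O(\mu^{2(d-\beta)/(d-2)-1+C\eps})$. Both exponents are negative for small $\eps$. For each $\mu$ there are $O(\log^2(2\mu))$ pairs $(D,\Lambda)$, so these terms sum to the bound \eqref{goal}.

\smallskip\noindent\emph{The lowest level.}
For each $(D,\Lambda,\Delta)$, let $h$ be the sum of the corresponding $h_{Q,\Lambda}$, and take $T=\max(r,\Delta)$. Let $E$ be the $C\Delta^\eps T$-neighbourhood of the covering cubes of side $\Delta$. Use \eqref{tail} with $B$ a ball of radius $CT$, together with \eqref{mass} and the decay of $K_\tau$. This gives
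\[
 \|S_Th\|_{L^1(E^c)}\lesssim\Delta^{-M}T^{n/2}N.
\]
So \eqref{holder} applies with
\[
 A=\Delta^{C\eps}\Lambda N/T,\qquad V=\Delta^{C\eps}T^{n+1}N\Lambda^{-1}\Delta^{\delta-d/2}.
\]
Since $T\le r\sqrt\Delta$, \eqref{params} gives
\[
 \|S_Th\|_{p'}^{2\beta}\lesssim N^{\beta+1}\Lambda^{\beta-1}T^{d+2-\beta}\Delta^{-d/2+\delta+C\eps}
 \lesssim r^{d+2-\beta}N^{\beta+1}\Delta^{\frac12-\frac{\beta-1}d+C(\delta+\eps)}.
\]
The exponent of $\Delta$ is negative for small $\delta$ and $\eps$, because $\beta>(d+2)/2$. For each $\Delta$ there are $O(\log^2(2\Delta))$ pairs $(D,\Lambda)$, so these terms also sum. This proves \eqref{goal}.

\section{Proof of the cone estimate}\label{proof}
Cauchy--Schwarz gives $A_p(R)\lesssim R^{(n-1)/4}$ for every $p$. Together with \eqref{first} and \eqref{second}, this proves the upper bound in Theorem~\ref{main}. When $n=3$ and $3<p<4$ the minimum is given by \eqref{first}, so \eqref{second} is not needed there.

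For the lower bound, fix a real Schwartz function $\phi$ on $\R$ with $\widehat\phi\ge0$ supported in a small interval about zero, $\phi(0)=1$, and $\phi\ge1/2$ on $[-1,1]$. For $v\in r^{-1}\Z^d$ with $|v|\le c$, put
\[
 f_v(z)=e^{2iz\cdot\xi_v}\,\phi^{\otimes(n+1)}(L_{v,R}z).
\]
Each $\widehat f_v$ is supported in one sector, and each sector is used $O(1)$ times. Adding the functions that share a sector increases the square function by at most a constant factor. We have $|\sum f_v|\gtrsim R^{d/2}$ on a fixed ball about the origin.

By \eqref{nested}, the square function $S$ satisfies
\[
 S(z)^2\lesssim\sum_{j\ge0}2^{-jM}m(2^{-j}z),\qquad m(z)=r^d\,\bigl|\{|v|\le1:|L_{v,R}z|\le1\}\bigr|.
\]
So $\|S\|_p^2\lesssim\|m\|_{p/2}$. We estimate $m$ in two regions. Note first that, since $d\ge2$, for every $s\in\R$
\begin{equation}\label{annulus}
 \bigl|\{|w|\le\varrho:\ |s-t|w|^2/2|\le1\}\bigr|\lesssim\varrho^{d-2}/|t|.
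\end{equation}

In the region $|z|\le Cr$ we have $m(z)\lesssim r^d/\ip z$. To see this, suppose that $|z|$ is large and $m(z)\neq0$, so that $\max(|x|,|t|)\gtrsim|z|$. If $|x|\ge2|t|$, differentiate $z\cdot\xi_v$ in the direction of $x$. Otherwise apply \eqref{annulus} with $w=v-x/t$.

In the region $|z|\ge Cr$, the condition $m(z)\ne0$ forces $|t|\asymp|z|\lesssim R$ and $|q(z)|\lesssim R$. Here \eqref{annulus} with $\varrho=r/|t|$ gives $m(z)\lesssim(R/|z|)^{d-1}$. The part of the support with $|z|\asymp s$ has measure $O(Rs^d)$.

Summing over dyadic $s$, we obtain
\[
 \|S\|_p^p\lesssim\sum_{1\le s\le r}s^{d+2}(r^d/s)^{p/2}+\sum_{r\le s\le R}Rs^d(R/s)^{(d-1)p/2}.
\]
The terms with $s=1,r,R$ are
\[
 r^{dp/2},\qquad r^{d+2+(d-1)p/2},\qquad R^{d+1},
\]
and the largest of these is $R^{p(d/2-\alpha(p))}$. Both sums are geometric, except at the corners, where one of them has $O(\log R)$ equal terms. This gives the stated lower bounds for $p<\infty$. For $p=\infty$, use $m\lesssim r^d$. The proof of Theorem~\ref{main} is complete.\qed

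\section{Elliptic surfaces and the failure of uniform bounds}\label{elliptic}
We prove Theorem~\ref{fail}, first for the paraboloid $\sigma=-|\eta|^2/4$ in $\R^n$. Write $p=2+2\vartheta$, so that $0<\vartheta\le1/d$. In the variables $X=x/r$ and $s=t/R$, the function
\[
 \phi(s)\prod_{i=1}^de^{i(2k_iX_i-k_i^2s)}\phi(X_i-B_i-k_is)
\]
has Fourier support in a cap centred at $\eta=2k/r$, for any $B\in\R^d$. Different $k\in\Z^d$ use each cap $O(1)$ times.

\subsection{The construction}
Choose $N=2^m$ with $cr/2<N\le cr$, so that $m\asymp\log R$. Let $H$ be an integer with $2\le H\le m^C$, and put $w=H^{-2}$. For $0\le k<N$, with binary expansion $k=\sum_{j=1}^m\epsilon_j2^{m-j}$, define the line
\[
 x_k(s)=\sum_{j=1}^m\Bigl(s-\frac{wj}m\Bigr)\epsilon_j2^{m-j}.
\]
It has slope $k$. These lines form a Perron tree that is compressed during a time window of length about $w$. Put
\begin{align*}
 u(X_1,s)&=\sum_{0\le k<H}e^{i(2kX_1-k^2s)}\phi(X_1-ks),\\
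 f&=\phi(s)\,u(X_1,s)\sum_{0\le k_2,\dots,k_d<N}\pm\prod_{i=2}^de^{i(2k_iX_i-k_i^2s)}\phi(X_i-x_{k_i}(s)),
\end{align*}
with independent random signs. The square function $S$ of these packets is given by
\[
 S^2=\phi(s)^2\varrho_1(X_1,s)\prod_{i=2}^d\varrho(X_i,s),
\]
where
\[
 \varrho_1(X,s)=\sum_{k<H}\phi(X-ks)^2,\qquad\varrho(X,s)=\sum_{k<N}\phi(X-x_k(s))^2.
\]
The wave $u$ focuses to width $1/H$ for a time $w$, but $\varrho_1$ does not detect this. We set
\[
 Z=w(m/w)^{(d-1)\vartheta}.
\]

\subsection{The lower bound for the wave}
Let $0\le s\le w/2$, and let $Y_s$ be the unit neighbourhood of the points $x_k(s)$. Put $j_0=\lfloor ms/w\rfloor\le m/2$. The digits with $j>j_0$ change $x_k(s)$ by at most $2w2^{m-j_0}/m$. Hence
\[
 |Y_s|\lesssim2^{j_0}+wN/m\lesssim wN/m,\qquad\int_{Y_s}\varrho(X,s)\,dX\gtrsim N.
\]
Also $|u|\gtrsim H$ for $|X_1|\le c/H$. Let
\[
 E=\{0\le s\le w/2,\ |X_1|\le c/H,\ X_2,\dots,X_d\in Y_s\}.
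\]
Then $|E|\lesssim wH^{-1}(wN/m)^{d-1}$. Averaging over the signs, we find a choice with $\int_E|f|^2\gtrsim wHN^{d-1}$. For this choice,
\begin{equation}\label{flower}
 \|f\|_{p,\infty}^p\gtrsim\Bigl(\int_E|f|^2\Bigr)^{1+\vartheta}|E|^{-\vartheta}\gtrsim HN^{d-1}\cdot H^{2\vartheta}Z.
\end{equation}

\subsection{The upper bound for the square function}
For $k\ne k'$ write $x_k(s)-x_{k'}(s)=(k-k')(s-s_{kk'})$. Then
\[
 \mathsf M(s):=\frac1N\int\varrho(X,s)^2\,dX\lesssim1+\frac1N\sum_{k\ne k'}\ip{(k-k')(s-s_{kk'})}^{-2}.
\]
Each term of the last sum has integral $O(1/|k-k'|)$ in $s$. As in C\'ordoba's $L^2$ argument, it follows that
\begin{equation}\label{window}
 \int_{|s|\le6w}\mathsf M\lesssim m.
\end{equation}

If $j$ is the first digit at which $k$ and $k'$ differ, then
\[
 |s_{kk'}|\le w\Bigl(1+\frac{2\cdot2^{m-j}}{m|k-k'|}\Bigr).
\]
Call the pair \emph{exceptional} if $|k-k'|<2^{m-j}/m$. The other pairs have $|s_{kk'}|\le3w$, and contribute $O(1/|s|)$ to $\mathsf M(s)$ when $|s|\ge6w$.

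For given $j$ and $h=|k-k'|$ there are at most $2^jh$ pairs. So the sum of $1/|k-k'|$ over the exceptional pairs is at most $\sum_j2^j2^{m-j}/m=N$. These pairs therefore contribute $O(1)$ to $\int\mathsf M$. We conclude that
\begin{equation}\label{outside}
 \frac1\ell\int_{\ell\le|s|\le2\ell}\mathsf M\lesssim1+\frac1\ell,\qquad\ell\ge6w.
\end{equation}

By H\"older's inequality, $\int\varrho^{1+\vartheta}\,dX\lesssim N\mathsf M(s)^\vartheta$. Also
\[
 \int\varrho_1^{1+\vartheta}\,dX\lesssim H\min(H,1+1/|s|)^\vartheta.
\]
Since $(d-1)\vartheta<1$, we may apply Jensen's inequality in $s$ on the regions in \eqref{window} and \eqref{outside}. Using the decay of $\phi(s)$ for $|s|\ge1$, we get
\begin{equation}\label{Supper}
 \|S\|_p^p\lesssim HN^{d-1}\Bigl(H^\vartheta Z+\sum_{\substack{w\le\ell\le1\\\ell\text{ dyadic}}}\ell^{1-d\vartheta}\Bigr).
\end{equation}
The last sum is $O(1)$ if $p<p_n$, and $O(\log H)$ if $p=p_n$.

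Choose $H\asymp m^{(d-1)\vartheta/(2-(2d-1)\vartheta)}$, so that $H^\vartheta Z\asymp1$. By \eqref{flower} and \eqref{Supper},
\[
 \frac{\|f\|_{p,\infty}^p}{\|S\|_p^p}\gtrsim H^\vartheta\asymp m^{p\gamma(p)},
\]
with an extra factor $1/\log m$ when $p=p_n$. This proves Theorem~\ref{fail} for the paraboloid.

\subsection{The cone and the sphere}
For the cone we use the tensor-product construction of \cite{T1}. Multiply every packet by $e^{2iy}\phi(y/R)$. The Fourier supports then lie in the sectors, near $\kappa=2$, and both norms are multiplied by a quantity comparable to $R^{1/p}$.

For the sphere, apply the frequency map
\[
 (\eta,\sigma)\mapsto(\eta/r,\ 1+2\sigma/R).
\]
It sends the paraboloid to within $O(R^{-2})$ of the unit sphere, and the caps to caps of width $O(R^{-1})$ and thickness $O(R^{-2})$. The ratio of the two norms is unchanged. This gives the example for the sphere at scale $R^2$, and $\log R^2\asymp\log R$.

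The estimate \eqref{Supper} used only the rapid decay of the packets. It therefore also holds when the pieces of $f$ are defined by a smooth partition of unity adapted to the caps. The proof of Theorem~\ref{fail} is complete.\qed

\end{document}
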